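\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\bF{\mathbb{F}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\LVF{\mathcal{L}_{\mathrm{VF}}}
\def\LQ{\mathcal{L}_{\mathrm{Q}}}
\def\alg{\mathrm{alg}}
\def\sep{\mathrm{sep}}
\def\re{\mathrm{e}}
\def\rf{\mathrm{f}}
\def\rg{\mathrm{g}}
\def\Aut{\operatorname{Aut}}
\newcommand{\ec}{\prec_{\exists}}

\begin{document}

\title[Ax--Kochen--Ershov Principles for separably tame fields]{A short proof of the Ax--Kochen--Ershov Principles for separably tame fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A henselian valued field is separably tame if all of its finite separable extensions are tame. Kuhlmann and Pal proved Ax--Kochen--Ershov Principles for such fields in fixed characteristic and fixed finite degree of imperfection. Their proof rests on two hard results, the Generalized Stability Theorem and the Henselian Rationality Theorem. We give a short proof that assumes neither. The first is proved by counting lattice points. The second is not needed: inside an ultrapower, an immediate extension of transcendence degree one becomes an extension without transcendence defect of a larger tame field. The same observation gives a proof of henselian rationality over tame fields in a few lines.
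\end{abstract}

\maketitle

\section{Introduction}
Valuations are written additively and are usually called $v$. A valued field $K$ has value group $vK$, residue field $Kv$, valuation ring $\cO_K$ and henselization $K^h$. An element $a$ has value $va$ and residue $av$. The letter $p$ stands for the characteristic exponent of the residue field. An extension $L|K$ is {\bf immediate} if $vL=vK$ and $Lv=Kv$.

Let $E|K$ be finite, and let $v_1,\ldots,v_\rg$ be the extensions of $v$ to $E$, with ramification indices $\re_i$ and inertia degrees $\rf_i$. The {\bf fundamental inequality} says that $[E:K]\geq\sum_i\re_i\rf_i$. If equality holds, $E|K$ is {\bf defectless}, and $K$ is called defectless if all its finite extensions are. A finite extension $E$ of a henselian field $K$ is {\bf tame} if it is defectless, $(vE:vK)$ is prime to $p$, and $Ev|Kv$ is separable. A henselian field is {\bf tame} if all its finite extensions are tame, and {\bf separably tame} if all its finite separable extensions are.

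Let $\LVF$ be the language of fields with a relation symbol for $vx\geq vy$. In characteristic $p>0$, the language $\LQ$ has in addition the predicates $Q_m(x_1,\ldots,x_m)$, which express $p$-independence. They are definable in $\LVF$, and an extension of valued fields is an extension of $\LQ$-structures exactly when it is separable. The {\bf $p$-degree} of $K$ is the number $e\leq\infty$ with $[K:K^p]=p^e$. We write $\ec$ for ``existentially closed in''.

Our aim is a simple proof of the main theorem of Kuhlmann and Pal \cite[Theorem 1.2]{KP}, which consists of three {\bf Ax--Kochen--Ershov Principles}.

\begin{thm}\label{main}
Let $K$ and $L$ be valued fields of characteristic $p>0$ and of the same finite $p$-degree $e$. Assume that $K$ is separably tame.
\begin{itemize}
\item[a)] If $L$ is a separable valued field extension of $K$ with $vK\ec vL$ and $Kv\ec Lv$, then $K\ec L$ in $\LQ$.
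\item[b)] If $L$ is a separably tame, separable valued field extension of $K$ with $vK\prec vL$ and $Kv\prec Lv$, then $K\prec L$ in $\LQ$.
\item[c)] If $L$ is separably tame, $vK\equiv vL$ and $Kv\equiv Lv$, then $K\equiv L$ in $\LVF$.
\end{itemize}
\end{thm}

In a), the field $L$ need not be separably tame. Its $p$-degree cannot be allowed to exceed $e$, because the sentence $\exists\bar x\,Q_{e+1}(\bar x)$ is existential. For the conclusion in $\LVF$, our proof needs no assumption on $p$-degrees.

The proof in \cite{KP} builds on Kuhlmann's theory of tame fields \cite{K2}, and through it on two theorems. Extensions without transcendence defect are handled by the Generalized Stability Theorem \cite{K1}. Immediate extensions are handled by the Henselian Rationality Theorem \cite{K3}, whose proof involves a reduction to rank one, normal forms for extensions of degree $p$, and a descent through tame extensions \cite{KV}. Temkin \cite{Te} proved related results over algebraically closed fields. More recently, both theorems have been reproved using the stable completions of Hrushovski and Loeser: stability by Ducros, Hrushovski, Loeser and Ye \cite[Appendix]{DHLY}, and henselian rationality by Ducros and Loeser \cite{DL}. Anscombe \cite{An} has extended Theorem~\ref{main} to infinite $p$-degree.

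We deduce Theorem~\ref{main} from two statements, both proved here in full. Call a set $T=\{x_i\}\cup\{y_j\}$ {\bf valuation independent} over $K$ if the values $vx_i$ are rationally independent over $vK$ and the residues $y_jv$ are algebraically independent over $Kv$. The first statement is the form of the Stability Theorem that we need.

\begin{thm}\label{stab}
If $K$ is henselian and defectless, and $T$ is finite and valuation independent over $K$, then $K(T)$ is defectless.
\end{thm}

The second takes the place of henselian rationality.

\begin{thm}\label{key}
Let $K$ be tame, $L|K$ immediate, and $x\in L\setminus K$. Then there are an ultrapower $(L^*,K^*)$ of the pair $(L,K)$, a tame field $M$ with $K\subseteq M\subseteq K^*$, and an element $a\in M$ such that
\[
L^*v=Mv,\qquad vL^*/vM\mbox{ is torsion free},\qquad v(x-a)\notin vM .
\]
\end{thm}

If $L|K$ has transcendence degree one, then $LM|M$ is thus an extension without transcendence defect. Its value group and residue field lie in those of $K^*$, since $L^*|K^*$ is immediate. So the embedding lemma for extensions without transcendence defect also settles the immediate case.

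Apart from textbook algebra and model theory, we use only the classical facts listed in Sections~\ref{valprelim} and~\ref{modprelim}. No result of \cite{An,DL,DHLY,K1,K2,K3,KP} is assumed.

Several ideas are borrowed. The division of an extension into a part without transcendence defect and an immediate part is Kuhlmann's. Lemmas~\ref{perf}, \ref{rac} and~\ref{EI} are versions of results in \cite{K2} and \cite{KK}, for which we include proofs. The use of density and the Implicit Function Theorem in Section~\ref{sepemb} comes from \cite{KP}, and an embedding theorem with separable image is in \cite{An}. Comparing the dimension of a space of functions with that of its reduction is a classical method for valued function fields (see \cite{GMP}), and the reduction of Theorem~\ref{stab} to an algebraically closed ground field is standard (see \cite{K1}). It is also familiar, for instance from Berkovich curves, that an immediate extension can stop being immediate when a pseudo limit is added to the ground field. What we believe to be new is Theorem~\ref{key}, its use in place of henselian rationality, and the form of the count in Section~\ref{sectstab}.

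\section{Preliminaries}
Until the end of Section~\ref{sectemb} the characteristic is arbitrary, unless stated otherwise. Valuations may be trivial, and they are tacitly extended to algebraic closures.

\subsection{Valuation Theoretical Preliminaries}\label{valprelim}
General references are \cite[Chapter VI]{Bo}, \cite{En} and \cite{EP}.

\smallskip\noindent
{\bf (V1)} Suppose that the values $vu_i$ lie in distinct cosets modulo $vK$ and the residues $r_jv$ are linearly independent over $Kv$. Then $v\sum c_{ij}u_ir_j=\min v(c_{ij}u_ir_j)$ for all $c_{ij}\in K$. A finite extension of a henselian field is defectless if and only if it is spanned by such products $u_ir_j$. A field is defectless if and only if its henselization is. Subextensions of finite defectless extensions are defectless, and over a henselian field so are finite towers of them.

\smallskip\noindent
{\bf (V2)} If $T=\{x_i\}\cup\{y_j\}$ is valuation independent over $K$, then it is algebraically independent, and the value of a polynomial in $K[T]$ is the least value of its terms. Moreover, $vK(T)=vK\oplus\bigoplus_i\bZ vx_i$, and $K(T)v$ is generated over $Kv$ by the $y_jv$.

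\smallskip\noindent
{\bf (V3)} For henselian $K$, the inertia group $I_K$ consists of the elements of $G_K=\Aut(K^\alg|K)$ that act trivially on $K^\alg v$. Its Sylow $p$-subgroup is the ramification group. Hence $K$ is separably tame if and only if the order of $I_K$ is prime to $p$. A field is tame if and only if it is separably tame and perfect. By the definition, a tame field has $p$-divisible value group and perfect residue field.

\smallskip\noindent
{\bf (V4)} Every valued field $K$ has a maximal immediate extension $M$, and $M$ is spherically complete: every chain of closed balls in it has a common point \cite{Ka}. If $K$ is algebraically closed, then so is $M$, because $M^\alg|M$ is immediate.

\smallskip\noindent
{\bf (V5)} The Implicit Function Theorem holds for polynomials over a nontrivially valued henselian field $K$ \cite[Theorem 7.4]{PZ}. That is, for $f\in K[X_1,\ldots,X_n,Z]$, the projection to $K^n$ is an open map on the set where $f=0$ and $\partial f/\partial Z\neq0$.

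\smallskip\noindent
{\bf (V6)} Every valued field $L$ has a tame algebraic extension whose value group is the $p$-divisible hull of $vL$ and whose residue field is the perfect hull of $Lv$. One takes a field complement of the absolute ramification field over $L^h$ \cite{KPR}. We need this only to admit fields $L$ in Theorem~\ref{main}~a) that are not separably tame.

\smallskip
The following lemma is well known; see \cite[Chapter 3]{ADH}.

\begin{lem}\label{basis}
Let $K$ be spherically complete, $\Gamma\supseteq vK$ an ordered abelian group, and $V$ a finite-dimensional $K$-vector space. Let $w:V\to\Gamma\cup\{\infty\}$ be finite on $V\setminus\{0\}$ and satisfy $w(cz)=vc+wz$ and $w(z+z')\geq\min\{wz,wz'\}$. Then $V$ has a basis $(z_j)$ such that $w(\sum c_jz_j)=\min w(c_jz_j)$ for all $c_j\in K$.
\end{lem}
\begin{proof}
Every chain of cosets of $\cO_K$-submodules of $K$ has a common point, since a closed ball lies between any two distinct members. Suppose that $z_1,\ldots,z_m$ satisfy the formula and span $W$, and take $z\in V\setminus W$. The sets
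\[
y+\{y'\in W\mid wy'\geq w(z-y)\},\qquad y\in W,
\]
form a chain. In coordinates, each is a product of cosets of $\cO_K$-submodules. So they have a common point $y_0$, which maximizes $w(z-y)$ on $W$. The formula then persists when we adjoin $z_{m+1}=z-y_0$.
\end{proof}

\subsection{Algebraic and Model Theoretic Preliminaries}\label{modprelim}
In characteristic $p>0$, an extension $L|K$ is separable if and only if some (equivalently, every) $p$-basis of $K$ is $p$-independent in $L$. If $F|K$ is finitely generated and separable, then every subset of $F$ that is $p$-independent over $K$ is part of a separating transcendence basis \cite[Section 16.5]{Ei}.

If $K\ec L$, then $L$ embeds over $K$ in some ultrapower of $K$, and in every $|L|^+$-saturated extension of $K$. Conversely, if $L$ embeds over $K$ in an elementary extension of $K$, then $K\ec L$. By Robinson's theorem \cite{Ro}, a nontrivially valued algebraically closed field is existentially closed in all its valued field extensions.

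Saturation passes from a valued field to its value group and residue field. For an ultrapower $F^*$ of a valued field $F$, the group $vF^*/vF$ is torsion free, and $F$ is linearly disjoint from $K^*$ over $K$ for each subfield $K$. Tameness and separable tameness are preserved under elementary extension. Indeed, over a henselian field the valuation of $K[X]/(f)$ is defined by the norm, uniformly in the irreducible polynomial $f$, and tameness of this extension is expressed by the existence of suitable $u_i,r_j$ as in (V1).

Let $L$ and $\Omega$ be extensions of $K$. By {\bf embedding data} over $K$ we mean embeddings $\rho:vL\to v\Omega$ over $vK$ and $\sigma:Lv\to\Omega v$ over $Kv$. An embedding $\varphi:L\to\Omega$ {\bf respects} them if, for all $a\in L^\times$,
\begin{equation}\label{resp}
v\varphi(a)=\rho(va),\qquad\mbox{and}\qquad \varphi(a)v=\sigma(av)\ \mbox{ if }va=0 .
\end{equation}
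The requirements on such an embedding over $K$ form a set of formulas in the variables $\varphi(a)$, with at most $|L|$ parameters. This gives:

\smallskip\noindent
{\bf (S)} Let $\Omega$ be $|L|^+$-saturated. Suppose that for each finite $A\subseteq L^\times$ there is a $K$-algebra homomorphism $\varphi:K[A]\to\Omega$ satisfying (\ref{resp}) for $a\in A$. Then $L$ embeds in $\Omega$ over $K$, respecting $\rho$ and $\sigma$.

\subsection{Proof of the Stability Theorem}\label{sectstab}
We prove Theorem~\ref{stab} in four steps. The first contains the count, and the others are reductions to it. In Steps 1 and 2, $T=\{x_1,\ldots,x_d\}$ has rationally independent values over $vK$, and $K$ is algebraically closed. By (V1) it suffices there to consider a normal extension $F|K(T)$ of finite degree $n$. The extensions $v=v_1,\ldots,v_\rg$ to $F$ are conjugate, so they have the same value group $vF$. Their residue field is $Kv$. With $\re=(vF:vK(T))$, we must show that $n\leq\rg\re$.

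\smallskip
{\bf Step 1: $K$ is also spherically complete.} Put $wz=\min_i v_iz$ for $z\in F$. Choose a basis $b_1,\ldots,b_n$ of $F|K(T)$. After multiplying it by a common denominator, we may assume that the matrices of multiplication by the $b_l$ have entries in $K[T]$. Let $D$ bound the degrees of these entries. For $N\geq1$, the $K$-vector space
\[
V_N=\Big\{\sum_l f_lb_l\ \Big|\ f_l\in K[T]\mbox{ has degree $<N$ in each variable}\Big\}
\]
has dimension $nN^d$.

Take $0\neq z\in V_N$, with characteristic polynomial $X^n+a_1X^{n-1}+\cdots+a_n$ over $K(T)$. Then $a_j\in K[T]$ has degree $<j(N+D)$ in each variable. The values of the roots are the $v_iz$, so the Newton polygon gives $wz=\min_j va_j/j$. By (V2) and the divisibility of $vK$,
\[
wz\in vK+q_1vx_1+\cdots+q_dvx_d\qquad\mbox{with rational }\ 0\leq q_k<N+D .
\]
In the coordinates $q_k$, the group $vF/vK$ is a subgroup of $\bQ^d$ that contains $\bZ^d$ with index $\re$. Hence $w$ takes at most $\re(N+D)^d$ values modulo $vK$ on $V_N\setminus\{0\}$.

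Choose a basis of $V_N$ as in Lemma~\ref{basis}. We claim that at most $\rg$ of its members have the same value modulo $vK$. Indeed, scale such members $z_1,\ldots,z_s$ to a common value $\beta$, and choose $t_i\in F$ with $v_it_i=\beta$. The vectors $\big((z_j/t_i)v_i\big)_{i\leq\rg}\in(Kv)^\rg$, for $j\leq s$, are linearly independent. Otherwise we would have $w(\sum c_jz_j)>\beta$ for some $c_j\in K$ with $\min vc_j=0$. This proves the claim, and therefore
\[
nN^d\leq\rg\re\,(N+D)^d .
\]
Letting $N\to\infty$ gives $n\leq\rg\re$.

\smallskip
{\bf Step 2: $K$ is any algebraically closed field.} Let $M$ be a maximal immediate extension of $K$. By Robinson's theorem, we may assume that $M\subseteq K^*\subseteq F^*$ for some ultrapower. (If $K$ is trivially valued, then $M=K$.) As $vM=vK$, the $vx_k$ are rationally independent over $vM$, and $vM(T)=vK(T)$. By linear disjointness, $FM|M(T)$ is normal of degree $n$.

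The group $v(FM)/vF$ is torsion and lies in $vF^*/vF$, so it is trivial. Thus $FM|M(T)$ has ramification index $\re$. Each automorphism of $FM|M(T)$ is the restriction of $\tau^*$ for some $\tau\in\Aut(F|K(T))$. So each extension of the valuation from $M(T)$ to $FM$ is the restriction of some $(v\circ\tau)^*$, and there are at most $\rg$ of them. Step 1, applied over $M$, gives $n\leq\rg\re$.

\smallskip
{\bf Step 3: $K$ is algebraically closed and $T=\{x_i\}\cup\{y_j\}$.} Let $u$ be a valuation of $K(T)v$, trivial on $Kv$, for which the $y_jv$ have rationally independent values. Under the composition of $v$ with $u$, all elements of $T$ have rationally independent values over the value group of $K$. So Step 2 applies to this composition. Its extensions to a finite extension $F$ of $K(T)$ are the compositions of an extension $v_i$ of $v$ with an extension $u_{ij}$ of $u$ to $Fv_i$. Hence
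\[
[F:K(T)]=\sum_i\re(v_i)\sum_j\re(u_{ij})\rf(u_{ij})\leq\sum_i\re(v_i)\rf(v_i),
\]
by the fundamental inequality for $u$. Thus $(K(T),v)$ is defectless.

\smallskip
{\bf Step 4: the general case.} Put $H=K(T)^h$, and let $E|H$ be finite. By Step 3, $HK^\alg=K^\alg(T)^h$ is defectless. So $EK^\alg$ is spanned over it by finitely many products $u_ir_j$ as in (V1). For a large enough finite extension $K'|K$, the $u_i$ and $r_j$ lie in $EK'$ and their products span it over $HK'$. Hence $EK'|HK'$ is defectless. So is $HK'|H$, because by (V2),
\[
[HK':H]\leq[K':K]=(vK':vK)[K'v:Kv]=(v(HK'):vH)\,[(HK')v:Hv].
\]
It follows that $EK'|H$ and its subextension $E|H$ are defectless. \qed

\subsection{Algebra of Separably Tame Fields}

\begin{lem}\label{approx}
Let $K$ be separably tame. Let $L|K$ be an extension such that $vL/vK$ is a $p$-group and $Lv|Kv$ is purely inseparable. Then for all $x\in L$ and $c\in K^\sep$ there is $b\in K$ with $v(x-b)\geq v(x-c)$.
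\end{lem}
\begin{proof}
Take a basis $u_ir_j$ of $K(c)|K$ as in (V1), with $u_1=r_1=1$. Since $K(c)|K$ is tame, the $vu_i$ remain distinct modulo $vL$, and the $r_jv$ remain linearly independent over $Lv$. Write $c=\sum b_{ij}u_ir_j$ with $b_{ij}\in K$. Then (V1), applied over $L$, gives $v(x-c)\leq v(x-b_{11})$.
\end{proof}

\begin{lem}\label{perf}
Let $K$ be separably tame of characteristic $p>0$. Then its perfect hull $K^{1/p^\infty}$ is tame. If $v$ is nontrivial, then $K$ is dense in $K^{1/p^\infty}$.
\end{lem}
\begin{proof}
The two fields have the same inertia group, so the first assertion follows from (V3). Take $x\neq0$ with $x^q\in K$, where $q>1$ is a power of $p$. For $\epsilon\in K^\times$ with $v\epsilon\geq(q-1)vx$, let $c$ be a root of the separable polynomial $X^q-\epsilon X-x^q$. Then $c/x$ is integral, so $q\,v(c-x)=v(\epsilon c)\geq v\epsilon+vx$. Thus $x$ is approximated arbitrarily well in $K^\sep$, and by Lemma~\ref{approx} also in $K$.
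\end{proof}

\begin{lem}\label{rac}
Let $K$ be relatively algebraically closed in a tame field $L$, and assume that $Lv|Kv$ is algebraic. Then $K$ is tame, $Kv=Lv$, and $vL/vK$ is torsion free.
\end{lem}
\begin{proof}
Like $L$, the field $K$ is henselian and perfect. Hence the restriction $G_L\to G_K$ is onto. Since $L^\alg v=K^\alg v$, the preimage of $I_K$ is $I_L$. So $I_K$ is a quotient of $I_L$, and $K$ is tame by (V3). In particular $Kv$ is perfect, and Hensel's Lemma gives $Kv=Lv$.

Suppose that $\ell\,vz\in vK$ for some $z\in L^\times$ and some prime $\ell$. If $\ell=p$, then $vz\in vK$ because $vK$ is $p$-divisible. Otherwise choose $c\in K$ such that $z^\ell/c$ has residue $1$. By Hensel's Lemma, $c$ has an $\ell$-th root in $L$. This root lies in $K$ and has value $vz$.
\end{proof}

\section{Embedding Lemmas}\label{sectemb}

\subsection{Extensions without transcendence defect}

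\begin{lem}[Embedding Lemma I]\label{EI}
Let $K$ be tame. Let $L$ be algebraic over $K(T)$ for some set $T$ that is valuation independent over $K$, and assume that $vL/vK$ is torsion free. Let $\Omega$ be an $|L|^+$-saturated henselian extension of $K$, with embedding data $\rho,\sigma$ over $K$. Then $L$ embeds in $\Omega$ over $K$, respecting $\rho$ and $\sigma$.
\end{lem}
\begin{proof}
By (S), we may assume that $T$ and $L|K(T)$ are finite. Then $vL/vK$ is finitely generated, hence free, and $Lv$ is finitely generated over the perfect field $Kv$. So we can choose $T=\{x_i\}\cup\{y_j\}$ anew, of the same cardinality, such that $vL=vK(T)$ and $Lv|K(T)v$ is separable. The extension $L|K(T)$ is still finite. By Theorem~\ref{stab},
\[
[L^h:K(T)^h]=[Lv:K(T)v].
\]
Let $\zeta$ generate $Lv|K(T)v$, and let $f\in\cO_{K(T)}[Z]$ be a monic lift of its minimal polynomial. By Hensel's Lemma, $f$ has a root $z\in L^h$ with residue $\zeta$. Comparing degrees, we see that $L^h=K(T)^h(z)$ and that $f$ is irreducible over $K(T)^h$.

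Send each $x_i$ to an element of $\Omega$ of value $\rho(vx_i)$, and each $y_j$ to an element with residue $\sigma(y_jv)$. By (V2), this defines an embedding of $K(T)$ that respects $\rho$ and $\sigma$. Extend it to $K(T)^h$. Then send $z$ to the root of the image of $f$ that has residue $\sigma(\zeta)$. The resulting embedding of $L^h$ preserves the valuation, since $K(T)^h$ is henselian. It respects $\rho$ and $\sigma$, since $vL=vK(T)$ and $Lv=K(T)v(\zeta)$.
\end{proof}

\subsection{Immediate extensions}

\begin{proof}[Proof of Theorem~\ref{key}]
Since $L|K$ is immediate and $x\notin K$, each of the sets
\[
U_b=\{b'\in K\mid v(x-b')>v(x-b)\},\qquad b\in K,
\]
is nonempty. These sets form a chain, so they belong to an ultrafilter $\cU$ on the set $K$. Form the ultrapowers $K^*\subseteq L^*$ with respect to $\cU$. Then $K^*$ is tame and $L^*|K^*$ is immediate. Let $a\in K^*$ be the class of the identity map of $K$. We make two observations.

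First, $v(x-a)\notin vK$. Indeed, this value is the class of the function $b\mapsto v(x-b)$, which is not constant on any set in $\cU$.

Second, $vK(a)=vK$. Indeed, $v(x-a)>v(x-b)$ for all $b\in K$. By Lemma~\ref{approx}, it follows that $v(x-a)>v(x-c)$ for all $c\in K^\sep=K^\alg$, whence $v(a-c)=v(x-c)$. Factoring into linear factors, we get $vf(a)=vf(x)\in vK$ for every nonzero $f\in K[X]$.

Now let $Y\subseteq K^*$ lift a transcendence basis of $K^*v|K(a)v$, and let $M$ be the relative algebraic closure of $K(a,Y)$ in $K^*$. By Lemma~\ref{rac}, $M$ is tame and $Mv=K^*v=L^*v$. By (V2), $vK(a,Y)=vK$, so $vM/vK$ is torsion. But $vL^*/vK=vK^*/vK$ is torsion free. Hence $vM=vK$, and all assertions follow.
\end{proof}

\begin{lem}[Embedding Lemma II]\label{EII}
Let $K$ be tame, and let $L|K$ be immediate of transcendence degree one. Then $K\ec L$ in $\LVF$.
\end{lem}
\begin{proof}
Take $x\in L$ transcendental over $K$, apply Theorem~\ref{key}, and form the compositum $LM\subseteq L^*$. It is algebraic over $M(x-a)$. The set $\{x-a\}$ is valuation independent over $M$, and $v(LM)/vM$ is torsion free. Let $\Omega$ be an $|LM|^+$-saturated elementary extension of $K^*$. The inclusions
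\[
v(LM)\subseteq vL^*=vK^*\subseteq v\Omega,\qquad (LM)v=Mv\subseteq\Omega v
\]
are embedding data over $M$. By Embedding Lemma I, $LM$ embeds in $\Omega$ over $M$. In particular, $L$ embeds over $K$ in an elementary extension of $K$.
\end{proof}

\begin{lem}[Embedding Lemma III]\label{EIII}
Let $K\subseteq L$ be tame fields with $vL/vK$ torsion free. Let $\Omega$ be an $|L|^+$-saturated henselian extension of $K$, with embedding data $\rho,\sigma$ over $K$. Then $L$ embeds in $\Omega$ over $K$, respecting $\rho$ and $\sigma$.
\end{lem}
\begin{proof}
Let $T\subseteq L$ be a maximal valuation independent set over $K$, and let $K_0$ be the relative algebraic closure of $K(T)$ in $L$. By Lemma~\ref{rac}, $L|K_0$ is immediate. Embedding Lemma I embeds $K_0$ in $\Omega$, respecting $\rho$ and $\sigma$. Every extension of this valued field embedding to $L$ respects them too.

By Zorn's Lemma, take a maximal extension to a relatively algebraically closed subfield $K_1$ of $L$. This field is tame by Lemma~\ref{rac}. Suppose that $x\in L\setminus K_1$, and let $K_2$ be the relative algebraic closure of $K_1(x)$ in $L$. Then $K_1\ec K_2$ by Embedding Lemma II. By saturation, the embedding extends to $K_2$, a contradiction. Hence $K_1=L$.
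\end{proof}

\section{The Embedding Property for Separable Extensions}\label{sepemb}
We now pass from tame to separably tame fields. All fields in this section and the next have characteristic $p>0$.

\begin{thm}\label{emb}
Let $K$ be separably tame, and let $L|K$ be separable with $vL/vK$ torsion free. Let $\Omega$ be a nontrivially valued, $|L|^+$-saturated, separably tame extension of $K$, with embedding data $\rho,\sigma$ over $K$. Then there is an embedding $\iota:L\to\Omega$ over $K$ that respects $\rho$ and $\sigma$.

If moreover $\Omega|K$ is separable, and $L$ and $\Omega$ have the same $p$-degree $e\leq\infty$, then $\iota$ can be chosen such that $\Omega|\iota L$ is separable.
\end{thm}
\begin{proof}
Let $K'$ and $\Omega'$ be the perfect hulls of $K$ and $\Omega$. They are tame by Lemma~\ref{perf}. Let $L'$ be the perfect hull of $L$ if $L$ is separably tame, and an extension as in (V6) otherwise. Then $L'$ is tame and contains $K'$. The passage to $K'$, $L'$, $\Omega'$ replaces value groups by their $p$-divisible hulls and residue fields by their perfect hulls. So $vL'/vK'$ is torsion free, and $\rho,\sigma$ extend to embedding data over $K'$. By Embedding Lemma III, there is an embedding $j$ of $L'$ over $K'$ in an elementary extension of $\Omega'$ that respects them.

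We verify the hypothesis of (S). Let $A\subseteq L^\times$ be finite. Write $K(A)=K(t,z)$, where $t=(t_1,\ldots,t_n)$ is a separating transcendence basis. The relations between $t$ and $z$ over $K$ are generated by an irreducible polynomial $f\in K[X_1,\ldots,X_n,Z]$, and $\frac{\partial f}{\partial Z}(t,z)\neq0$. Choose a nonzero $h\in K[X_1,\ldots,X_n]$ with $A\subseteq K[t,z,1/h(t)]$. Each zero $(s,y)$ of $f$ with $h(s)\neq0$ defines a $K$-algebra homomorphism $\varphi$ on this ring, by $(t,z)\mapsto(s,y)$.

Let $U$ be the set of zeros $(s,y)$ of $f$ over $\Omega'$ such that $h(s)\neq0$, $\frac{\partial f}{\partial Z}(s,y)\neq0$, and $\varphi$ satisfies (\ref{resp}) for all $a\in A$. These conditions are open. They are also first order over $\Omega'$, and $(jt,jz)$ satisfies them in an elementary extension. Hence $U\neq\emptyset$. By (V5), the projection of $U$ to the coordinates $s$ is open. Since $\Omega$ is dense in $\Omega'$, this projection contains a product $\Delta_1\times\cdots\times\Delta_n$ of balls of $\Omega$.

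Choose $s$ in this product, and $y$ with $(s,y)\in U$. Then $y$ is a simple root of $f(s,Z)\in\Omega[Z]$. So it is both separable and purely inseparable over $\Omega$, that is, $y\in\Omega$. Thus $\varphi$ maps $K[A]$ to $\Omega$, and (S) gives the first assertion.

For the second, extend a $p$-basis $B_0$ of $K$ to a $p$-basis $B_0\cup B$ of $L$. It suffices to arrange that the image of $B_0\cup B$ is $p$-independent in $\Omega$. This adds first order conditions to those in (S), so it is enough to arrange the same for $B_0\cup(A\cap B)$ in the construction above. The set $A\cap B$ is $p$-independent over $K$ in $K(A)$, so we may assume that it is $\{t_1,\ldots,t_m\}$. The set $B_0$ is $p$-independent in $\Omega$. For $i=1,\ldots,m$ in turn, we choose
\[
s_i\in\Delta_i\setminus\Omega^p(B_0,s_1,\ldots,s_{i-1}).
\]
This is possible. The subfield on the right is proper: for finite $e$ because $|B_0|+m\leq e$, and for $e=\infty$ by saturation. And a proper subfield contains no ball, since every element of $\Omega$ is a quotient of two differences of elements of any given ball.
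\end{proof}

\section{The Model Theory of Separably Tame Fields}

\begin{proof}[Proof of Theorem~\ref{main}]
If one of the two fields is trivially valued, then in each part the hypothesis on the value groups forces the other to be so too. The fields are then their own residue fields, and the assertions in $\LVF$ are part of the hypotheses. In proving them we may therefore assume that $v$ is nontrivial.

\smallskip
a) Let $\Omega$ be an $|L|^+$-saturated elementary extension of $K$. The hypotheses provide embedding data over $K$, and they imply that $vL/vK$ is torsion free. By Theorem~\ref{emb}, $L$ embeds in $\Omega$ over $K$. Hence $K\ec L$ in $\LVF$.

Now, whether $v$ is trivial or not, we can assume that $K\subseteq L\subseteq\Omega$ with $K\prec\Omega$. A $p$-basis of $K$ is $p$-independent in $L$ and in $\Omega$. It has $e$ elements, so it is a $p$-basis of both. Hence $\Omega|L$ is separable, and $L$ is an $\LQ$-substructure of $\Omega$. This gives $K\ec L$ in $\LQ$.

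\smallskip
b) Call an extension $K\subseteq L$ {\bf good} if both fields are nontrivially valued, separably tame and of $p$-degree $e$, the extension is separable, $vK\prec vL$, and $Kv\prec Lv$. Given a good extension, let $K_1$ be an $|L|^+$-saturated elementary extension of $K$. There are embedding data $\rho:vL\to vK_1$ and $\sigma:Lv\to K_1v$ over $K$ that are elementary embeddings. By Theorem~\ref{emb}, we can embed $L$ in $K_1$ over $K$ in such a way that $L\subseteq K_1$ is again good. Repeating this, we obtain a chain
\[
K\subseteq L\subseteq K_1\subseteq L_1\subseteq K_2\subseteq\cdots
\]
with $K\prec K_1\prec K_2\prec\cdots$ and $L\prec L_1\prec\cdots$. Its union is an elementary extension of both $K$ and $L$. Hence $K\prec L$ in $\LVF$, and also in $\LQ$, since the $Q_m$ are definable.

\smallskip
c) Let $\Omega$ be a $|K|^+$-saturated elementary extension of $L$. There are elementary embeddings $vK\to v\Omega$ and $Kv\to\Omega v$. They are embedding data over $\bF_p$, which is trivially valued and tame. By Theorem~\ref{emb}, applied over $\bF_p$, we can embed $K$ in $\Omega$ in such a way that $K\subseteq\Omega$ is good. By b), $K\equiv\Omega\equiv L$.
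\end{proof}

\begin{rmk}
The proofs of b) and c) do not use that $e$ is finite. For nontrivial $v$, part a) also holds with $e=\infty$, since the second assertion of Theorem~\ref{emb} makes $\Omega|L$ separable. For Ax--Kochen--Ershov Principles in infinite $p$-degree, see \cite{An}. With Embedding Lemma III in place of Theorem~\ref{emb}, the proofs of a) and b) apply to tame fields of any characteristic, which recovers results of \cite{K2}.
\end{rmk}

\section{An Application to Henselian Rationality}
Henselian rationality was not used above. Over tame fields, where it is the main theorem of \cite{K3} and was reproved in \cite{DL}, it follows at once from Theorems~\ref{stab} and~\ref{key}.

\begin{cor}
Let $K$ be a tame field of any characteristic, and let $F|K$ be an immediate function field of transcendence degree one. Then $F^h=K(t)^h$ for some $t\in F$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{key} to $L=F^h$ and some $x\in F$ transcendental over $K$. The field $FM\subseteq F^*$ is finite over $M(x-a)$. So the torsion free group $v(FM)/vM$ is infinite cyclic, generated by the value of some $s\in FM$. Then $FM|M(s)$ is finite and immediate, and Theorem~\ref{stab} gives $F\subseteq M(s)^h$.

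Represent $s$ by a family $(s_i)$ of elements of $F$. The ultraproduct of the fields $K(s_i)^h\subseteq L$ is a henselian subfield of $L^*$ that contains $K^*$ and $s$. Hence it contains $M(s)^h$, and so it contains $F$. By \L o\'s's Theorem, a finite set of generators of $F|K$ lies in $K(s_i)^h$ for some $i$. Take $t=s_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S.~Anscombe, \emph{On Lambda functions in henselian and separably tame valued fields}, arXiv:2505.07518.

\bibitem{ADH} M.~Aschenbrenner, L.~van den Dries and J.~van der Hoeven, \emph{Asymptotic differential algebra and model theory of transseries}, Princeton University Press, 2017.

\bibitem{Bo} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem{DHLY} A.~Ducros, E.~Hrushovski, F.~Loeser and J.~Ye, \emph{Tropical functions on a skeleton}, arXiv:2210.04003.

\bibitem{DL} A.~Ducros and F.~Loeser, \emph{Nash structure of curves over a valued field and tame henselian rationality}, arXiv:2608.00659.

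\bibitem{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{En} O.~Endler, \emph{Valuation theory}, Springer, 1972.

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{GMP} B.~Green, M.~Matignon and F.~Pop, \emph{On valued function fields I}, Manuscripta Math. \textbf{65} (1989), 357--376.

\bibitem{Ka} I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{KK} H.~Knaf and F.-V.~Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 833--846.

\bibitem{K1} F.-V.~Kuhlmann, \emph{Elimination of ramification I: The generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem{K2} F.-V.~Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. reine angew. Math. \textbf{719} (2016), 1--43.

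\bibitem{K3} F.-V.~Kuhlmann, \emph{Elimination of ramification II: Henselian rationality}, Israel J. Math. \textbf{234} (2019), 927--958.

\bibitem{KP} F.-V.~Kuhlmann and K.~Pal, \emph{The model theory of separably tame valued fields}, J. Algebra \textbf{447} (2016), 74--108; arXiv:1409.3141.

\bibitem{KPR} F.-V.~Kuhlmann, M.~Pank and P.~Roquette, \emph{Immediate and purely wild extensions of valued fields}, Manuscripta Math. \textbf{55} (1986), 39--67.

\bibitem{KV} F.-V.~Kuhlmann and I.~Vlahu, \emph{The relative approximation degree in valued function fields}, Math. Z. \textbf{276} (2014), 203--235.

\bibitem{PZ} A.~Prestel and M.~Ziegler, \emph{Model theoretic methods in the theory of topological fields}, J. reine angew. Math. \textbf{299/300} (1978), 318--341.

\bibitem{Ro} A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem{Te} M.~Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. \textbf{19} (2010), 603--677.

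\end{thebibliography}

\end{document}
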